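\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\ve}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tO}{\tilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Perfect conductors of arbitrary shape]
{The perfect conductivity problem \\ for conductors of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the electric field between finitely many almost touching perfect conductors in $\mathbb{R}^n$. The boundaries are assumed to be $C^{1,1}$, with no condition on convexity, vanishing orders or the set of contact. We bound the field in terms of an explicit resistor network, and show that the bound is optimal when each conductor can be reached from the outer boundary. This extends the estimates of Bao-Li-Yin and Sherman-Weinkove.

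We also give an asymptotic formula for the field with bounded remainder, which appears to be new even for general strictly convex conductors when $n\ge 3$. For two conductors we find all the blow-up rates that can occur. If the boundaries are real analytic, the rate is given by a real log canonical threshold and its multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbb{R}^n$, $n\ge 2$, whose boundary is smooth. Let $D_1,\ldots,D_N$, $N\ge2$, be open sets whose closures are disjoint and lie in $\Omega$, and put $\tO=\Omega\setminus\bigcup_i\overline D_i$. Given $\varphi\in C^2(\partial\Omega)$, the \emph{perfect conductivity problem} asks for a function $u$ and constants $C_1,\ldots,C_N$ with
\begin{equation}\label{pcp}
\begin{aligned}
&\Delta u=0 \quad\text{in }\tO,\\
&u=C_i \quad\text{on }\overline D_i, \qquad i=1,\ldots,N,\\
&\int_{\partial D_i}\partial_\nu u\,dS=0, \qquad i=1,\ldots,N,\\
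&u=\varphi \quad\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $u$ is continuous on $\overline\Omega$, the vector $\nu$ is the outward unit normal of $D_i$ (or, on $\partial\Omega$, of $\Omega$), and normal derivatives are taken from within $\tO$.

The problem is to describe $\nabla u$ as the sets $D_i$ come together. In electrostatics the $D_i$ are perfect conductors and $-\nabla u$ is the electric field. For $n=2$ the same equations govern the stress between the stiff fibers of a composite. The survey of Dong-Yang \cite{DY} describes this background and the present state of the subject.

Most of the literature concerns two strictly convex conductors at distance $\ve$. After work in the plane by Ammari-Kang-Lim \cite{AKL}, Ammari-Kang-Lee-Lee-Lim \cite{AKLLL} and Yun \cite{Yun}, it was shown by Bao-Li-Yin \cite{BLY1} that the optimal blow-up rate of $\sup|\nabla u|$ in this case is
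\[
\omega_n(\ve)=\begin{cases}\ve^{-1/2}, & n=2,\\ (\ve|\log\ve|)^{-1}, & n=3,\\ \ve^{-1}, & n\ge4.\end{cases}
\]
They also treated gaps of width comparable to $\ve+|x'|^{2\alpha}$, where $x'=(x_1,\ldots,x_{n-1})$, and in \cite{BLY2} they gave upper bounds for several strictly convex conductors. Sherman-Weinkove \cite{SW} allowed the region between two conductors to be covered by finitely many boxes, in each of which the width is comparable to
\begin{equation}\label{SWgap}
\ve+\sum_{j=1}^{n-1}|x_j|^{2\alpha_j},\qquad 1\le\alpha_j\le\infty .
\end{equation}
With $\gamma$ the least value of $\sum_j 1/(2\alpha_j)$ among the boxes, they obtained the optimal rate
\begin{equation}\label{SWrate}
\ve^{-\gamma}\ \text{ if }\gamma<1,\qquad (\ve|\log\ve|)^{-1}\ \text{ if }\gamma=1,\qquad \ve^{-1}\ \text{ if }\gamma>1 .
\end{equation}
Other model gaps, either partially flat or of class $C^{1,\alpha}$, are studied in \cite{JLX, CLX, DX}.

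A second line of work looks for asymptotic formulas. Strictly convex planar conductors were treated in \cite{ACKLY}, and two spheres in $\mathbb{R}^3$ in \cite{KLY, LY}. For general strictly convex conductors, Li-Li-Yang \cite{LLY} expanded $\nabla u$ with a remainder which is bounded when $n=2$. When $n=3$ and the boundaries are $C^{k,1}$, $k\ge3$, their remainder is $O(\ve^{-\frac12-\frac1{2k}}|\log\ve|^{-1})$. Li \cite{Li} considered gaps $\ve+a|x'|^m$ and obtained a bounded remainder for $m\ge2(n-1)$. Dong-Yang-Zhu \cite{DYZ} found the leading term for strictly convex conductors in every dimension, also for the $p$-Laplacian.

Each of these results starts from a model for the gap. In this paper we work without one. The limiting conductors may touch along any closed set and to any order, there may be any number of them, and their mutual distances need not be comparable. The assumption we keep is a bound on curvature, so we do not cover the $C^{1,\alpha}$ results just mentioned, nor the nonlinear ones.

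\bigskip
{\bf Statement of the main results.} \ Fix $r\in(0,1]$. An \emph{$r$-configuration} is an $N$-tuple $\bD=(D_1,\ldots,D_N)$ of disjoint nonempty open subsets of $\Omega$, at distance at least $r$ from $\partial\Omega$, such that each point of $\partial D_i$ lies on the boundaries of two open balls of radius $r$, one contained in $D_i$ and one disjoint from $D_i$. Every bounded $C^{1,1}$ domain satisfies this ball condition for some $r$. The closures $\overline D_i$ are allowed to meet, and we call $\bD$ \emph{separated} if they do not.

Let $d_i$ be the signed distance to $\partial D_i$, positive outside $D_i$. We compare two configurations by means of
\[
\|\bD-\bD^0\|:=\max_i\,\sup_{\mathbb{R}^n}|d_i-d_i^0| .
\]
For separated $\bD$ and $i<j$, define
\[
\ve_{ij}=\dist(D_i,D_j),\qquad w_{ij}=\frac{d_j}{d_i+d_j},\qquad I_{ij}=I_{ji}=\int_{\partial D_i}\frac{dS}{d_j}.
\]
We regard $I_{ij}$ as the conductance of a wire joining $D_i$ to $D_j$. The least resistance of a chain of such wires is
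\[
R_{ij}=\min\Bigl\{\frac1{I_{k_0k_1}}+\cdots+\frac1{I_{k_{p-1}k_p}}\ :\ k_0=i,\ k_p=j,\ \ k_0,\ldots,k_p\text{ distinct}\Bigr\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
There are positive constants $\rho,\eta_0,C$, depending only on $\Omega$, $N$ and $r$, with the following properties. Let $u$ solve \eqref{pcp} for a separated $r$-configuration $\bD$, with $\|\varphi\|_{C^2}\le1$.
\begin{enumerate}
\item[(i)] The sets $G_{ij}=\{x\in\tO: d_i+d_j<\rho\}$, $i<j$, are disjoint, and $|\nabla u|\le C$ outside their union. Moreover
\[
|\nabla u-(C_i-C_j)\nabla w_{ij}|\le C\ \text{ on }G_{ij},\qquad |C_i-C_j|\le CR_{ij},
\]
and
\begin{equation}\label{mainbound}
\sup_{\tO}|\nabla u|\le C\max_{i<j}\frac{R_{ij}}{\ve_{ij}} .
\end{equation}
\item[(ii)] For each $r$-configuration $\bD^0$, separated or not, there are numbers $m^0_{ij}=m^0_{ji}$ and linear functionals $b_i^0$ on $C^2(\partial\Omega)$, depending only on $\Omega$ and $\bD^0$, such that the following holds. If $\|\bD-\bD^0\|\le\eta\le\eta_0$, then the linear system
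\begin{equation}\label{network}
b_i^0(1)\,\hat C_i+\sum_{j\ne i}(I_{ij}+m_{ij}^0)(\hat C_i-\hat C_j)=b_i^0(\varphi),\qquad i=1,\ldots,N,
\end{equation}
has a unique solution, and
\[
|(C_i-C_j)-(\hat C_i-\hat C_j)|\le C\eta R_{ij}.
\]
\end{enumerate}
\end{theorem}

The system \eqref{network} depends on $\bD$ only through the explicit integrals $I_{ij}$. We have $|\nabla w_{ij}|\le1/\ve_{ij}$ and $R_{ij}\le C$. So in the usual situation $\eta=O(\ve_{ij})$, the theorem determines $\nabla u$ on $G_{ij}$ up to a bounded error.

For optimality we must exclude conductors which are shielded by others. We use the condition of \cite{SW}, stated for $N$ conductors.

\medskip
$(*)$ For each $i$, some path in $\overline\Omega$ joins $\partial\Omega$ to $\partial D_i^0$ and avoids $\overline{D_j^0}$ for all $j\ne i$.

\begin{theorem}\label{optimal}
Let $\bD^0$ be an $r$-configuration satisfying $(*)$. Then there are smooth functions $\varphi_{ij}$ on $\partial\Omega$, $i<j$, and constants $c,\eta_1>0$ such that, for every separated $r$-configuration $\bD$ with $\|\bD-\bD^0\|\le\eta_1$, the solution of \eqref{pcp} with $\varphi=\varphi_{ij}$ satisfies
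\[
C_i-C_j\ge cR_{ij},\qquad \sup_{\tO}|\nabla u|\ge c\,\frac{R_{ij}}{\ve_{ij}} .
\]
\end{theorem}

For two conductors the results take a simpler form. Let $\bD^0=(D_1^0,D_2^0)$ be a \emph{touching pair}, meaning an $r$-configuration which is not separated. Let $h\ge0$ be the restriction of $d_2^0$ to $\partial D_1^0$, and define the \emph{rate} of the pair to be
\begin{equation}\label{rate}
\omega(\ve)=\Bigl(\int_{\partial D_1^0}\frac{\ve}{\ve+h}\,dS\Bigr)^{-1}.
\end{equation}
We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\begin{theorem}\label{two}
For each touching pair $\bD^0$ there are a linear functional $\mathcal B$ and a number $\mu$, depending only on $\Omega$ and $\bD^0$, with the following properties. Fix $\Lambda\ge1$. Let $\bD$ be an $r$-configuration with $\dist(D_1,D_2)=\ve>0$ and $\|\bD-\bD^0\|\le\Lambda\ve$, and let $u$ solve \eqref{pcp} with $\|\varphi\|_{C^2}\le1$. Then for $\ve$ small,
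\begin{gather}
\nabla u=\frac{\mathcal B(\varphi)}{I_{12}+\mu}\,\nabla\Bigl(\frac{d_2}{d_1+d_2}\Bigr)+O(1)\quad\text{on }G_{12},\label{twoa}\\
\sup_{\tO}|\nabla u|=\frac{|\mathcal B(\varphi)|}{\ve\,(I_{12}+\mu)}+O(1),\label{twob}
\end{gather}
with errors bounded in terms of $\Omega$, $r$ and $\Lambda$. For fixed $\varphi$ and $\ve\to0$, the gradient stays bounded if $\mathcal B(\varphi)=0$, while
\[
\sup_{\tO}|\nabla u|\asymp\omega(\ve)\qquad\text{if }\mathcal B(\varphi)\ne0 .
\]
If $(*)$ holds then $\mathcal B$ is not the zero functional.
\end{theorem}

The smooth families of \cite{SW} satisfy these hypotheses. Under \eqref{SWgap} the set $\{h<t\}$ has area comparable to $t^\gamma$, and then $\omega$ is the rate \eqref{SWrate}, by \eqref{layer} below. Thus Theorem \ref{two} contains both theorems of \cite{SW}. The functional $\mathcal B$ is a normalized limit of the functional $Q_\ve$ of \cite{BLY1}. To our knowledge a bounded remainder was not known for general strictly convex conductors when $n\ge3$. For two spheres in all of $\mathbb{R}^3$, a full description of the blow-up and a criterion for its occurrence are due to Lim-Yu \cite{LY}.

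Our last result identifies the rates.

\begin{theorem}\label{rates}
\begin{enumerate}
\item[(i)] Let $\bD^0$ be a touching pair with real analytic boundaries which meet in a set of zero area. Let $\lambda\in\mathbb{Q}_{>0}$ be the real log canonical threshold of $h$, and $\ell\in\{1,\ldots,n-1\}$ its multiplicity (see Section \ref{sec:rates}). Then as $\ve\to0$,
\[
\omega(\ve)\asymp\begin{cases}\ve^{-\lambda}|\log\ve|^{1-\ell}, & \lambda<1,\\ \ve^{-1}|\log\ve|^{-\ell}, & \lambda=1,\\ \ve^{-1}, & \lambda>1.\end{cases}
\]
\item[(ii)] The rate of every touching pair has these three properties: $\omega(\ve)$ is nonincreasing, $\ve\,\omega(\ve)$ is nondecreasing, and $\omega=O(\omega_n)$ as $\ve\to0$. Conversely, every positive function on $(0,1]$ with these properties is comparable to the rate of a touching pair in $\Omega$ (for some $r$) which satisfies $(*)$.
\end{enumerate}
\end{theorem}

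Several ingredients of the proofs are known. Approximating a capacitance by the integral of the reciprocal width is the proximity approximation of the physics literature; see Keller \cite{Ke} and \cite{FLM}. Resistor networks were used for densely packed disks by Berlyand-Kolpakov \cite{BK}. The reduction to a linear system for the $C_i$ is that of \cite{BLY1, BLY2}, and the use of unique continuation to prove optimality comes from \cite{SW}. We add two things. The first is a pair of barriers built from the distance functions, which need no information about the gap. The second is a stability estimate for the difference between the true capacitance and $I_{ij}$ (Lemma \ref{key}).

Section \ref{sec:prelim} contains the barrier argument and the linear system. Theorem \ref{main} is proved in Section \ref{sec:proof}, Theorems \ref{optimal} and \ref{two} in Section \ref{sec:opt}, and Theorem \ref{rates} in Section \ref{sec:rates}. Section \ref{sec:ex} gives examples.

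\section{Preliminaries}\label{sec:prelim}

In this section and the next, $C$ and $c$ are positive constants depending only on $\Omega$, $N$ and $r$, and the same goes for the constants implicit in $O(\cdot)$ and $\asymp$.

We use some standard consequences of the ball condition (see \cite[Section 4]{Fe} and \cite[Chapter 7]{DZ}). The boundary $\partial D_i$ is a $C^{1,1}$ hypersurface with area between $c$ and $C$. On $\{|d_i|<r/2\}$ the function $d_i$ is $C^{1,1}$, with $|\nabla d_i|=1$ and $|D^2d_i|\le2/r$ almost everywhere. For $x$ in this set the nearest point of $\partial D_i$ is $x-d_i\nabla d_i$, and the normal there is $\nabla d_i(x)$. For $0<\tau<r/2$ the sets $\{d_i<-\tau\}$ form a separated $(r-\tau)$-configuration with signed distance functions $d_i+\tau$. We say that it is obtained by \emph{shrinking $\bD$ by $\tau$}. Formulas involving second derivatives of $d_i$ are understood almost everywhere.

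The following lemma takes the place of all assumptions on the gap. It is a geometric form of Glaeser's inequality $|\nabla f|^2\le Cf$ for nonnegative functions with bounded Hessian.

\begin{lemma}\label{geom}
Let $\bD$ be an $r$-configuration, let $i\ne j$, and put $s=d_i+d_j$. At points where $0\le d_i,d_j<r/2$,
\begin{equation}\label{glaeser}
\nabla d_i\cdot\nabla s=\nabla d_j\cdot\nabla s=1+\nabla d_i\cdot\nabla d_j=\tfrac12|\nabla s|^2\le\frac{2s}{r}.
\end{equation}
At no point do three of the functions $d_k$ take values in $[0,r/10]$.
\end{lemma}

\begin{proof}
The equalities hold because $\nabla d_i$ and $\nabla d_j$ are unit vectors. For $k=i,j$, the ball of radius $r$ about $p_k=x-(d_k+r)\nabla d_k$ lies in $D_k$. The two balls are disjoint, so
\[
4r^2\le|p_i-p_j|^2=(s+2r)^2-(d_i+r)(d_j+r)|\nabla s|^2 .
\]
Since $(d_i+r)(d_j+r)\ge r(s+r)$, we get $|\nabla s|^2\le s(s+4r)/(r(s+r))\le4s/r$.

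If the last assertion failed at $x$, the three corresponding centers would satisfy
\[
12r^2\le\sum_{k<l}|p_k-p_l|^2\le3\sum_k|p_k-x|^2\le9(1.1\,r)^2,
\]
which is false.
\end{proof}

For the rest of this section $\bD$ is separated. We fix $\rho\le r/10$, depending only on $n$ and $r$, small enough for \eqref{barriers} and \eqref{divpos} below. We define $G_{ij}$ and $w_{ij}$ by the same formulas for all $i\neq j$. By Lemma \ref{geom}, $d_k>\rho$ on $\overline{G}_{ij}$ for $k\ne i,j$. Hence the gaps belonging to different pairs are disjoint, and $\partial G_{ij}\subset\partial D_i\cup\partial D_j\cup\{s=\rho\}$.

Write $w=w_{ij}$. On $\overline G_{ij}$ we have $\nabla w=(d_i\nabla d_j-d_j\nabla d_i)/s^2$, and so
\begin{equation}\label{gradw}
|\nabla w|\le\frac1s,\qquad \partial_\nu w=-\frac1s\ \text{ on }\partial D_i,\qquad \partial_\nu w=\frac1s\ \text{ on }\partial D_j .
\end{equation}
Using the equalities in \eqref{glaeser}, we compute
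\begin{align*}
\Delta w&=\frac{d_i\Delta d_j-d_j\Delta d_i}{s^2}+\frac{(d_j-d_i)|\nabla s|^2}{s^3},\\
\Delta\Bigl(\frac{d_id_j}{s}\Bigr)&=-\frac2s+\frac{d_j^2\Delta d_i+d_i^2\Delta d_j}{s^2}+\frac{2d_id_j|\nabla s|^2}{s^3},\\
\Delta(d_id_j)&=-2+|\nabla s|^2+d_i\Delta d_j+d_j\Delta d_i .
\end{align*}
Since $|\nabla s|^2\le4s/r$, for $\rho$ small these give
\begin{equation}\label{barriers}
|\Delta w|\le\frac Cs,\qquad \Delta\Bigl(\frac{d_id_j}{s}\Bigr)\le-\frac1s,\qquad \Delta(d_id_j)\le-1\qquad\text{on }G_{ij}.
\end{equation}

Call a function $v$ \emph{admissible} if it is harmonic in $\tO$ and continuous up to the boundary, equals a constant $\xi_k\in[-1,1]$ on each $\partial D_k$, and has $\|v\|_{C^2(\partial\Omega)}\le1$. Then $|v|\le1$, and $v$ is $C^1$ up to the boundary \cite[Section 8.11]{GT}.

\begin{lemma}\label{local}
Let $v$ be admissible.
\begin{enumerate}
\item[(a)] Let $a>0$. If $x$ is in the closure of $\tO$ and $d_k(x)\ge a$ for all $k\ne i$, then
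\[
|v(x)-\xi_i|\le C_a\,d_i(x),\qquad |\nabla v(x)|\le C_a,
\]
where $C_a$ depends also on $a$.
\item[(b)] Put $z=v-\xi_j-(\xi_i-\xi_j)w_{ij}$, $\kappa=|\xi_i-\xi_j|$ and $s=d_i+d_j$. Then on $\overline G_{ij}$,
\[
|z|\le C(\kappa+s)\min(d_i,d_j),\qquad |\nabla z|\le C(\kappa+s).
\]
\end{enumerate}
\end{lemma}

For strictly convex conductors, estimates like (b) were proved by energy iteration in \cite[Proposition 2.1]{LLY} and, with exponential decay when $\kappa=0$, in \cite{LLBY}.

\begin{proof}
(a) We may assume $a\le r$. If $d_i(x)\ge a/4$, the first bound is trivial and the second is the standard gradient estimate, in the interior or at $\partial\Omega$. Otherwise let $y\in\partial D_i$ be nearest to $x$, and let $B(p,a/8)\subset D_i$ be tangent to $\partial D_i$ at $y$. The ball $B(p,3a/8)$ contains $x$, and meets neither $\partial\Omega$ nor another conductor. On its intersection with $\tO$, compare $\pm(v-\xi_i)$ with the radial harmonic function equal to $0$ on $\partial B(p,a/8)$ and to $2$ on $\partial B(p,3a/8)$. This gives the first bound. Applying it with $a/2$ in place of $a$, and using the interior gradient estimate on $B(x,d_i(x)/2)$, gives the second.

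(b) The function $z$ vanishes on $\partial D_i\cup\partial D_j$. On $\{s=\rho\}$ we have $|z|\le Cd_id_j$ by (a). Also $|\Delta z|\le C\kappa/s$ in $G_{ij}$. So \eqref{barriers} and the weak maximum principle give
\[
|z|\le C\Bigl(\kappa\,\frac{d_id_j}{s}+d_id_j\Bigr)\le C(\kappa+s)\min(d_i,d_j).
\]
Where $s\ge\rho/2$, the gradient bound follows from (a). If $x\in G_{ij}$ and $s(x)<\rho/2$, let $\delta=\min(d_i(x),d_j(x))$. The ball $B=B(x,\delta/2)$ lies in $G_{ij}$, and $s\asymp s(x)$ on it. The interior estimate for Poisson's equation yields
\[
|\nabla z(x)|\le C\bigl(\delta^{-1}\|z\|_{L^\infty(B)}+\delta\|\Delta z\|_{L^\infty(B)}\bigr)\le C(\kappa+s(x)).
\]
In both parts the gradient bounds extend to the boundary by continuity.
\end{proof}

We turn to the linear system of \cite{BLY1, BLY2}. For $1\le j\le N$, let $v_j$ be harmonic in $\tO$, equal to $1$ on $\partial D_j$ and to $0$ on the rest of $\partial\tO$. Let $v_0$ be harmonic in $\tO$, equal to $\varphi$ on $\partial\Omega$ and to $0$ on every $\partial D_k$. For $1\le i,j\le N$ put
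\begin{equation}\label{cb}
\begin{aligned}
c_{ij}&:=\int_{\partial D_i}\partial_\nu v_j=-\int_{\tO}\nabla v_i\cdot\nabla v_j,\\
b_i(\varphi)=c_{i0}&:=\int_{\partial D_i}\partial_\nu v_0=-\int_{\partial\Omega}\varphi\,\partial_\nu v_i ,
\end{aligned}
\end{equation}
where the second expressions come from Green's formula. By the maximum principle, $c_{ij}\ge0$ for $i\ne j$ and $b_i(1)\ge0$.

Let $A$ be the symmetric matrix $(-c_{ij})_{i,j=1}^N$. Since $v_0+v_1+\cdots+v_N=1$ when $\varphi=1$,
\begin{equation}\label{A}
(A\xi)_i=b_i(1)\,\xi_i+\sum_{j\ne i}c_{ij}(\xi_i-\xi_j),\qquad \xi\in\mathbb{R}^N .
\end{equation}
Writing $u=v_0+\sum_jC_jv_j$ and $\vec C=(C_1,\ldots,C_N)$, we see that \eqref{pcp} is equivalent to
\begin{equation}\label{system}
A\vec C=b(\varphi).
\end{equation}
For $i\ne j$ define
\[
m_{ij}=m_{ji}:=c_{ij}-I_{ij}.
\]

\begin{lemma}\label{net}
We have $|m_{ij}|\le C$ and $|b_i(\varphi)|\le C\|\varphi\|_{C^2}$. For all $\xi\in\mathbb{R}^N$,
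\begin{gather}
\xi\cdot A\xi\asymp|\xi|^2+\sum_{k<l}I_{kl}(\xi_k-\xi_l)^2,\label{form}\\
|\xi|+\max_{k<l}I_{kl}|\xi_k-\xi_l|\le C|A\xi|,\label{current}\\
|\xi_i-\xi_j|\le CR_{ij}|A\xi| .\label{drop}
\end{gather}
\end{lemma}

\begin{proof}
Let $i\ne j$. We claim that $\partial_\nu v_j=1/d_j+O(1)$ on all of $\partial D_i$. On $\overline G_{ij}$ this follows from Lemma \ref{local}(b) and \eqref{gradw}. On the rest of $\partial D_i$, both $1/d_j$ and $\nabla v_j$ are bounded, the latter by part (a) or by part (b) with $\kappa=0$. Integrating, we get $|m_{ij}|\le C$. In the same way $|\nabla v_0|\le C\|\varphi\|_{C^2}$, which bounds $b_i(\varphi)$.

Extend $\sum_k\xi_kv_k$ by the constant $\xi_k$ on $D_k$. The result lies in $H^1_0(\Omega)$ and has Dirichlet energy $\xi\cdot A\xi$. Each $D_k$ contains a ball of radius $r$, so the Poincar\'e inequality gives $\xi\cdot A\xi\ge c|\xi|^2$. By \eqref{A}, also $\xi\cdot A\xi=\sum_{k<l}I_{kl}(\xi_k-\xi_l)^2+O(|\xi|^2)$. These two facts prove \eqref{form} and $|\xi|\le C|A\xi|$.

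Suppose $\xi_k>\xi_l$, and let $J=\{p:\xi_p\ge\xi_k\}$. Summing \eqref{A} over $J$ gives
\[
\sum_{p\in J,\ q\notin J}c_{pq}(\xi_p-\xi_q)=\sum_{p\in J}\bigl((A\xi)_p-b_p(1)\xi_p\bigr)\le C|A\xi| .
\]
Every term on the left is nonnegative, so $c_{kl}(\xi_k-\xi_l)\le C|A\xi|$. As $I_{kl}\le c_{kl}+C$, this proves \eqref{current}. Summing along a chain from $i$ to $j$ gives \eqref{drop}.
\end{proof}

In particular $A$ is positive definite, and \eqref{pcp} has exactly one solution.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Part (i) will follow directly from Section \ref{sec:prelim}. For part (ii) we need to know how $m_{ij}$ and $b_i$ vary with the configuration. We begin with two nested configurations $\bD$ and $\bD'$, satisfying
\begin{equation}\label{nested}
\eta\le d_k'-d_k\le3\eta\quad\text{on }\mathbb{R}^n,\qquad k=1,\ldots,N,
\end{equation}
where $\eta>0$ is smaller than a constant depending on $n$ and $r$. Primes refer to $\bD'$. Note that $\overline{D_k'}\subset D_k$, so $\bD'$ is separated. Later we will apply our lemmas to slightly shrunken configurations. For this reason we take $\rho$ and all other constants to be those belonging to the radius $r/2$.

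Near the set $\{|d_k|\le\rho\}$, the function $d_k'-d_k$ is $O(\eta)$ and has bounded Hessian. Taylor's formula with step $\sqrt\eta$ shows that on this set
\begin{equation}\label{normals}
|\nabla d_k'-\nabla d_k|\le C\sqrt\eta,\qquad\text{and hence}\qquad \nabla d_k'\cdot\nabla d_k=1+O(\eta).
\end{equation}

\begin{lemma}\label{collar}
Assume \eqref{nested}, with $\bD$ not necessarily separated. For $i<j$,
\[
\int_{\partial D_i}\frac{dS}{d_i'+d_j'}=(1+O(\eta))\,I_{ij}',\qquad\text{and so}\qquad I'_{ij}\asymp\int_{\partial D_i}\frac{dS}{\eta+d_j}.
\]
\end{lemma}

\begin{proof}
Put $s'=d_i'+d_j'$. On $D_i\setminus\overline{D_i'}$ we have $0<d_i'<3\eta$ and $d_j'\ge\eta$. There $|\nabla d_i'\cdot\nabla s'|\le Cs'$ almost everywhere: this is \eqref{glaeser} where $d_j'<\rho$, and is trivial elsewhere. The Lipschitz vector fields $Y_\pm=e^{\pm Kd_i'}\,\nabla d_i'/s'$ therefore satisfy
\[
\dv Y_\pm=\frac{e^{\pm Kd_i'}}{s'}\,(\pm K+O(1)).
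\]
For a large constant $K$ we get $\pm\dv Y_\pm\ge0$. Both fields have flux $I'_{ij}$ through $\partial D_i'$, so
\[
\int_{\partial D_i}Y_-\cdot\nu\ \le\ I'_{ij}\ \le\ \int_{\partial D_i}Y_+\cdot\nu .
\]
On $\partial D_i$ we have $Y_\pm\cdot\nu=(1+O(\eta))/s'$ by \eqref{normals}, and $s'\asymp\eta+d_j$.
\end{proof}

The next lemma is the main step. Its right hand side involves $I'_{ij}$ and not $I_{ij}$, so it remains useful as $\bD$ degenerates to a touching configuration.

\begin{lemma}\label{key}
Assume \eqref{nested}, with $\bD$ separated. Then
\[
|m_{ij}'-m_{ij}|\le C\eta\,I'_{ij},\qquad |b_i'(\varphi)-b_i(\varphi)|\le C\eta\,\|\varphi\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Assume $\|\varphi\|_{C^2}\le1$. Fix $i\ge1$, and let either $j=0$ or $j>i$. The function $\zeta=v_j'-v_j$ is harmonic in $\tO$ and vanishes on $\partial\Omega$. Since $v_j'$ is harmonic in $D_i\setminus\overline{D_i'}$, its flux through $\partial D_i$ is $c'_{ij}$. Green's formula for $\zeta$ and $v_i$ gives
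\begin{equation}\label{green}
c_{ij}'-c_{ij}=\sum_{k=1}^N\int_{\partial D_k}\zeta\,\partial_\nu v_i .
\end{equation}
The individual terms can be much larger than the error we are allowed. We will use a cancellation between the two sides of each gap.

\medskip
\noindent\emph{Step 1: reduction to the gaps next to $D_i$.} Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,\rho/4]$ and to $0$ on $[\rho/2,\infty)$. We may assume $6\eta<\rho/2$, so that $\overline G_{kl}\cap\{d_k+d_l\le\rho/2\}\subset G'_{kl}$.

Let $x\in\partial D_k$. If $d_l(x)\ge\rho/4$ for all $l\ne k$, then Lemma \ref{local}(a) gives $|\zeta|\le C\eta$ and $|\nabla v_i|\le C$ at $x$. If $d_l(x)\le\rho/2$ for some $l\ne k$, and $i\notin\{k,l\}$, then Lemma \ref{local}(b) gives $|\zeta|\le C\eta/(\eta+d_l)$ and $|\nabla v_i|\le Cd_l$. In both cases the integrand in \eqref{green} is $O(\eta)$. Hence
\begin{equation}\label{green2}
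c'_{ij}-c_{ij}=\sum_{l\ne i}E_l+O(\eta),\qquad E_l:=\int_{\partial D_i\cup\partial D_l}\chi(d_i+d_l)\,\zeta\,\partial_\nu v_i .
\end{equation}

Now fix $l\ne i$ and work on $\Sigma=\overline G_{il}\cap\{d_i+d_l\le\rho/2\}$. Write
\[
s=d_i+d_l,\qquad s'=d_i'+d_l'\asymp\eta+s,\qquad \chi=\chi(s),\qquad Tf=\nabla d_l\cdot\nabla f .
\]
Let $\kappa=1$ if $l=j$ and $\kappa=0$ otherwise, and put
\[
\theta=\eta+\frac{\kappa\eta}{\eta+s}\asymp\frac{\eta(\kappa+s')}{s'} .
\]
By \eqref{glaeser} and \eqref{normals},
\begin{equation}\label{T}
|Ts|\le Cs,\qquad |T\theta|\le C\theta,\qquad |T(d_l'-d_l)|\le C\eta,\qquad |Ts'|\le Cs' .
\end{equation}
For the last bound we used $|Ts'|\le|\nabla d_l'\cdot\nabla s'|+C\sqrt\eta\,|\nabla s'|$ and $\eta\le s'$.

\medskip
\noindent\emph{Step 2: comparing the two sides of a gap.}

\medskip
\noindent{\bf Claim.} \ If $F$ is Lipschitz on $\Sigma$ and $|F|+|TF|\le C\theta$, then
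\begin{equation}\label{claim}
\Bigl|\int_{\partial D_i}\chi\,\frac Fs-\int_{\partial D_l}\chi\,\frac Fs\Bigr|\le C\int_{\partial D_i}\theta .
\end{equation}

To prove this, note that $\dv(\nabla d_l/s)=O(1/s)$ by \eqref{T}. Hence $\dv(F\nabla d_l/s)=O(\theta/s)$, and
\begin{equation}\label{divpos}
\dv\Bigl(\frac{\theta\,d_l\nabla d_l}{s}\Bigr)=\frac\theta s+O(\theta)\ge\frac\theta{2s}.
\end{equation}
The constant in $O(\theta)$ depends only on $n$ and $r$, so the last inequality holds for $\rho$ small. It follows that for a large constant $K$ the field
\[
X=(F+K\theta d_l)\,\frac{\nabla d_l}{s}
\]
has $\dv X\ge0$. Where $\nabla\chi\ne0$ we have $s\ge\rho/4$, and so $|X|\le C\eta$. Thus $\dv(\chi X)\ge-C\eta$, and the divergence theorem in $\tO$ gives
\[
\int_{\partial D_i\cup\partial D_l}\chi\,X\cdot\nu\le C\eta .
\]
On $\partial D_l$ we have $X\cdot\nu=F/s$. On $\partial D_i$ we have $d_l=s$ and, by \eqref{glaeser}, $\nu\cdot\nabla d_l=-1+O(s)$, so that $X\cdot\nu=-F/s+O(\theta)$. Since $\theta\ge\eta$, we obtain one of the two inequalities in \eqref{claim}. Replacing $F$ by $-F$ gives the other, and the claim is proved.

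Taking $F=s\theta$ in the claim shows that
\begin{equation}\label{theta}
\int_{\partial D_l}\chi\,\theta\le C\int_{\partial D_i}\theta .
\end{equation}

\medskip
\noindent\emph{Step 3: evaluation of $E_l$.} The function $v_j'$ equals $0$ on $\partial D_i'$ and $\kappa$ on $\partial D_l'$. By Lemma \ref{local}(b) for $\bD'$, on $\Sigma$ we have
\[
v_j'=\kappa\,\frac{d_i'}{s'}+z',\qquad |z'|\le C(\kappa+s')\min(d_i',d_l'),\qquad |\nabla z'|\le C(\kappa+s').
\]
Define
\[
F=\kappa\,\frac{d_l'-d_l}{s'}-\frac{\eta\,z'}{\eta+s}.
\]
Then $|F|\le C\theta$, and \eqref{T} gives
\[
|TF|\le C\,\frac{\kappa\eta}{s'}+C\,\frac{\eta\,(|\nabla z'|+|z'|)}{\eta+s}\le C\theta .
\]
So the claim applies to $F$.

On $\partial D_l$ we have $v_j=\kappa$ and $d_l=0$, while on $\partial D_i$ we have $v_j=0$ and $d_l=s$. Therefore
\begin{align*}
\zeta&=-F+\frac{s\,z'}{\eta+s} &&\text{on }\Sigma\cap\partial D_l,\\
\zeta&=-F+\frac{s\,z'}{\eta+s}+\kappa\,\frac{s'-s}{s'} &&\text{on }\Sigma\cap\partial D_i .
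\end{align*}
On both sets $\min(d_i',d_l')\le3\eta$, so that $|z'|/(\eta+s)\le C\theta$ and $|\zeta|\le C\theta$. By Lemma \ref{local}(b) and \eqref{gradw}, $\partial_\nu v_i$ equals $1/s+O(1)$ on the first set and $-1/s+O(1)$ on the second. Hence
\begin{align*}
\zeta\,\partial_\nu v_i&=-\frac Fs+O(\theta) &&\text{on }\Sigma\cap\partial D_l,\\
\zeta\,\partial_\nu v_i&=\frac Fs+\kappa\Bigl(\frac1{s'}-\frac1s\Bigr)+O(\theta) &&\text{on }\Sigma\cap\partial D_i .
\end{align*}
We multiply by $\chi$, integrate, and apply \eqref{claim} and \eqref{theta}. Since $1/s'-1/s=O(\eta)$ where $\chi\ne1$, the result is
\begin{equation}\label{El}
E_l=\kappa\int_{\partial D_i}\Bigl(\frac1{s'}-\frac1s\Bigr)+O\Bigl(\eta+\kappa\int_{\partial D_i}\frac{\eta}{\eta+d_l}\Bigr).
\end{equation}

If $j=0$ then $\kappa=0$ for every $l$, and \eqref{green2} gives $b_i'(\varphi)-b_i(\varphi)=O(\eta)$. If $j>i$ then $\kappa=1$ only for $l=j$. In that case \eqref{green2}, \eqref{El}, Lemma \ref{collar} and the bound $I'_{ij}\ge c$ give
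\[
c'_{ij}-c_{ij}=I'_{ij}-I_{ij}+O(\eta I'_{ij}).\qedhere
\]
\end{proof}

We now drop the nesting assumption. Let $\bD$ and $\bD^*$ be separated, with $\|\bD-\bD^*\|\le\eta$ and $\eta$ small. Shrink $\bD$ by $2\eta$ to get $\bD'$. Both $(\bD,\bD')$ and $(\bD^*,\bD')$ satisfy \eqref{nested}, and $I'_{ij}\le CI_{ij}$ by Lemma \ref{collar}. Two applications of Lemma \ref{key} give
\begin{equation}\label{stab}
|m_{ij}-m_{ij}^*|\le C\eta I_{ij},\qquad |b_i(\varphi)-b_i^*(\varphi)|\le C\eta\|\varphi\|_{C^2}.
\end{equation}

Given any $r$-configuration $\bD^0$, let $\bD^\tau$ be obtained by shrinking it by $\tau$, and define
\begin{equation}\label{def0}
b_i^0(\varphi)=\lim_{\tau\to0}b_i^\tau(\varphi),\qquad m_{ij}^0=\limsup_{\tau\to0}m_{ij}^\tau .
\end{equation}
The limit exists by \eqref{stab}, and both quantities obey the bounds of Lemma \ref{net}. (If $\partial D_i^0\cap\partial D_j^0$ has zero area, then $\tau I_{ij}^\tau\to0$ by Lemma \ref{collar}, and the upper limit is also a limit. We will not need this.) Taking $\bD^*=\bD^\tau$ in \eqref{stab} and letting $\tau\to0$, we find that for separated $\bD$ with $\|\bD-\bD^0\|\le\eta\le\eta_0$,
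\begin{equation}\label{stab0}
|m_{ij}-m_{ij}^0|\le C\eta I_{ij},\qquad |b_i(\varphi)-b_i^0(\varphi)|\le C\eta\|\varphi\|_{C^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{system} and Lemma \ref{net}, $|\vec C|\le C$ and $|C_i-C_j|\le CR_{ij}$. In particular $u/C$ is admissible, and Lemma \ref{local}(b) gives the estimate on $G_{ij}$. At a point of $\tO$ outside all the gaps, at most one $d_k$ is less than $\rho/2$, so Lemma \ref{local}(a) applies. Since $d_i+d_j\ge\ve_{ij}$ on $\tO$, we conclude from \eqref{gradw} that
\begin{equation}\label{supupper}
\sup_{\tO}|\nabla u|\le\max_{i<j}\frac{|C_i-C_j|}{\ve_{ij}}+C .
\end{equation}
If $\ve_{ij}$ is the smallest of the distances, then every $I_{kl}$ is at most $C/\ve_{ij}$, and so $R_{ij}/\ve_{ij}\ge c$. The additive constant can therefore be absorbed, which gives \eqref{mainbound}.

(ii) Write \eqref{network} as $\hat A\hat C=b^0(\varphi)$. By \eqref{A}, \eqref{stab0} and \eqref{current},
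\[
|(\hat A-A)\xi|\le C\eta\Bigl(|\xi|+\max_{k<l}I_{kl}|\xi_k-\xi_l|\Bigr)\le C\eta|A\xi| .
\]
For $\eta_0$ small this gives $|\hat A\xi|\ge\frac12|A\xi|$. Hence $\hat A$ is invertible and $|A\hat C|\le C$. It follows that
\[
|A(\vec C-\hat C)|=|b(\varphi)-b^0(\varphi)+(\hat A-A)\hat C|\le C\eta ,
\]
and we finish by applying \eqref{drop} to $\xi=\vec C-\hat C$.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

We first show that under $(*)$ the right hand side of \eqref{network} can be prescribed freely. The proof adapts the unique continuation argument of \cite[Lemma 3.1]{SW}.

\begin{lemma}\label{onto}
If $\bD^0$ satisfies $(*)$, then $b^0=(b_1^0,\ldots,b_N^0)$ maps $C^\infty(\partial\Omega)$ onto $\mathbb{R}^N$.
\end{lemma}

\begin{proof}
Suppose $|\xi|\le1$ and $\xi\cdot b^0(\varphi)=0$ for all smooth $\varphi$. We must show that $\xi=0$. The functions $U^\tau=\sum_k\xi_kv_k^\tau$ are admissible for $\bD^\tau$, so they are harmonic and uniformly bounded on $\tO^0=\Omega\setminus\bigcup_k\overline{D_k^0}$. Along a sequence $\tau\to0$ they converge to a harmonic function $U$, locally uniformly in $\tO^0$ and in $C^1$ near $\partial\Omega$. We have $U=0$ on $\partial\Omega$, and by \eqref{cb} and \eqref{def0} also $\partial_\nu U=0$ there. The extension of $U$ by zero across $\partial\Omega$ is then harmonic. Hence $U$ vanishes on every component of $\tO^0$ adjacent to $\partial\Omega$.

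Fix $i$, and follow the path given by $(*)$ until it first reaches $\overline{D_i^0}$, at a point $p$. At points $x$ of the path shortly before $p$ we have $U(x)=0$, and $d_k^0(x)\ge a$ for $k\ne i$ with a fixed $a>0$. Lemma \ref{local}(a) gives $|U^\tau(x)-\xi_i|\le C_a(d_i^0(x)+\tau)$. Letting $\tau\to0$ and then $x\to p$, we get $\xi_i=0$.
\end{proof}

Since $u$ is Lipschitz on $\Omega$ and constant on each conductor,
\begin{equation}\label{mvt}
|C_i-C_j|\le C\,\ve_{ij}\sup_{\tO}|\nabla u|,\qquad\text{with }C=1\text{ if }\ve_{ij}<r .
\end{equation}
Indeed, if $\ve_{ij}<r$ then a shortest segment from $D_i$ to $D_j$ lies in $\Omega$, and otherwise we use a path in $\Omega$ of bounded length.

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $f=e_i-e_j$, where $e_1,\ldots,e_N$ is the standard basis of $\mathbb{R}^N$. By Lemma \ref{onto} there is a smooth $\varphi_{ij}$ with $b^0(\varphi_{ij})=f$. Constants may now depend on $\varphi_{ij}$. Put $\eta=\|\bD-\bD^0\|$. By \eqref{system}, \eqref{stab0} and \eqref{drop},
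\[
C_i-C_j=f\cdot A^{-1}f+O(\eta R_{ij}).
\]
In view of \eqref{mvt}, it is enough to prove that $f\cdot A^{-1}f\ge cR_{ij}$.

Define $\xi_k=\min(R_{kj},R_{ij})$, with $R_{jj}=0$. Then $f\cdot\xi=R_{ij}$. The numbers $R_{kl}$ satisfy the triangle inequality, so $|\xi_k-\xi_l|\le\min(1/I_{kl},R_{ij})$ and hence $I_{kl}(\xi_k-\xi_l)^2\le R_{ij}$. Also $|\xi|^2\le NR_{ij}^2\le CR_{ij}$. By \eqref{form}, $\xi\cdot A\xi\le CR_{ij}$, and the Cauchy-Schwarz inequality gives
\[
f\cdot A^{-1}f\ge\frac{(f\cdot\xi)^2}{\xi\cdot A\xi}\ge cR_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Write $I=I_{12}$, $\beta_i=b_i^0(1)\ge0$ and $\eta=\Lambda\ve$. Taking $\xi=(1,1)$ in \eqref{form} shows that $b_1(1)+b_2(1)\ge c$ for every separated configuration. Hence $\beta_1+\beta_2\ge c$. Define
\[
\mathcal B(\varphi)=\frac{\beta_2\,b_1^0(\varphi)-\beta_1\,b_2^0(\varphi)}{\beta_1+\beta_2},\qquad \mu=m_{12}^0+\frac{\beta_1\beta_2}{\beta_1+\beta_2}.
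\]
By \eqref{stab0} and \eqref{A},
\[
I+\mu=c_{12}+\frac{b_1(1)\,b_2(1)}{b_1(1)+b_2(1)}+O(\eta I)=\min_{\xi_1-\xi_2=1}\xi\cdot A\xi+O(\eta I).
\]
So \eqref{form} gives $I+\mu\asymp I$ for small $\ve$.

Multiply the two equations of \eqref{network} by $\beta_2$ and $\beta_1$ respectively, and subtract. This gives $(I+\mu)(\hat C_1-\hat C_2)=\mathcal B(\varphi)$. By Theorem \ref{main}(ii),
\begin{equation}\label{jump}
C_1-C_2=\frac{\mathcal B(\varphi)+O(\ve)}{I+\mu}.
\end{equation}
Since $|\nabla w_{12}|\le1/\ve$ and $I\ge c$, formula \eqref{twoa} follows from Theorem \ref{main}(i), and \eqref{twob} follows from \eqref{supupper} and \eqref{mvt}. In particular the gradient is bounded if $\mathcal B(\varphi)=0$.

If $\mathcal B(\varphi)\ne0$, then \eqref{mainbound}, \eqref{mvt} and \eqref{jump} give $\sup|\nabla u|\asymp1/(\ve I)$. Let $\bD'$ be obtained by shrinking $\bD$ by $2\eta$. We apply Lemma \ref{collar} to $(\bD,\bD')$ and to $(\bD^0,\bD')$. As $d_2\ge\ve$ on $\partial D_1$,
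\[
I\asymp\int_{\partial D_1}\frac{dS}{\eta+d_2}\asymp I_{12}'\asymp\int_{\partial D_1^0}\frac{dS}{\eta+h}\asymp\frac1{\ve\,\omega(\ve)} .
\]
Finally, under $(*)$ there is a $\varphi$ with $b^0(\varphi)=(1,-1)$, and then $\mathcal B(\varphi)=1$.
\end{proof}

\section{Proof of Theorem \ref{rates}}\label{sec:rates}

In this section constants may depend on the touching pair, or on the prescribed rate. Let $V(t)$ be the area of $\{h<t\}\subset\partial D_1^0$. By Fubini's theorem, and because $V$ is nondecreasing,
\begin{equation}\label{layer}
\frac1{\ve\,\omega(\ve)}=\int_0^\infty\frac{V(t)}{(\ve+t)^2}\,dt\asymp\int_\ve^\infty\frac{V(t)}{t^2}\,dt .
\end{equation}

\begin{proof}[Proof of (i)]
We use a classical consequence of resolution of singularities; see \cite{At}, \cite[Chapter 7]{AGV} and \cite[Chapters 4 and 7]{Wa}. Let $h\ge0$ be a continuous function on a closed real analytic Riemannian manifold of dimension $n-1$. Suppose that its zero set is nonempty and has measure zero, and that $h$ is analytic near this set. Then $\int h^z\,dS$, defined for $\operatorname{Re}z>0$, extends meromorphically to $\mathbb{C}$. Its largest pole is a negative rational number $-\lambda$, of some order $\ell\le n-1$, and
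\[
V(t)\asymp t^\lambda|\log t|^{\ell-1}\qquad\text{as }t\to0 .
\]
The numbers $\lambda$ and $\ell$ are the \emph{real log canonical threshold} of $h$ and its \emph{multiplicity}.

This applies to our $h$, because $d_2^0$ is analytic near the analytic hypersurface $\partial D_2^0$. The last integral in \eqref{layer} is then comparable to $\ve^{\lambda-1}|\log\ve|^{\ell-1}$ if $\lambda<1$, to $|\log\ve|^\ell$ if $\lambda=1$, and to $1$ if $\lambda>1$.
\end{proof}

For part (ii) and the examples we need a way to build touching pairs. Let $g\ge0$ be a $C^{1,1}$ function on a closed ball $B\subset\mathbb{R}^{n-1}$, which vanishes somewhere but not on $\partial B$. Take a smooth bounded convex domain $D_1^0\subset\{x_n<0\}$ whose boundary contains $B\times\{0\}$. Close off the graph of $g$ from above to get a bounded $C^{1,1}$ domain $D_2^0\subset\{x_n>0\}$, whose closure meets $\{x_n=0\}$ only at the zeros of $g$. Then $h\asymp g$ on $B\times\{0\}$, and $h$ is bounded below on the rest of $\partial D_1^0$. After a dilation and a translation, which change $\omega$ by a bounded factor, this is a touching pair in $\Omega$ satisfying $(*)$. We call it a \emph{pair with profile $g$}. Its rate can be computed from \eqref{layer} with $V(t)=|\{g<t\}|$.

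\begin{proof}[Proof of (ii)]
Put $k=n-1$, and note that $\int_\ve^1t^{k/2-2}\,dt\asymp1/(\ve\,\omega_n(\ve))$ as $\ve\to0$. The two monotonicity properties are clear from \eqref{rate}. Near a zero $p$, the function $h$ is nonnegative and $C^{1,1}$, so $h(x)\le C|x-p|^2$. Thus $V(t)\ge ct^{k/2}$ for $t\le1$, and \eqref{layer} gives $\omega=O(\omega_n)$.

Conversely, let $\omega$ have the three properties. Put $\phi=1/\omega$ on $(0,1]$ and $\phi(t)=\phi(1)$ for $t>1$. Then $\phi$ is nondecreasing and $\phi(t)/t$ is nonincreasing. The function $t\mapsto\inf_{\tau>0}(1+t/\tau)\phi(\tau)$ is concave and nondecreasing, and lies between $\phi$ and $2\phi$. So we may assume that $\phi$ is concave. With $\phi'$ the right derivative, $W=\phi-t\phi'$ is nonnegative, nondecreasing and bounded. Since $(\phi/t)'=-W/t^2$,
\begin{equation}\label{W}
\int_\ve^\infty\frac{W(t)}{t^2}\,dt=\frac{\phi(\ve)}{\ve}\qquad\text{for all }\ve>0 .
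\end{equation}

We would like $\{g<t\}$ to be a ball of radius $P(t):=W(t)^{1/k}$, but we must first regularize $P$. Put
\[
\tilde P(t)=\int_0^\infty P(t\tau)\,\frac{2\tau\,d\tau}{(1+\tau^2)^2}=P(0^+)+\int_{(0,\infty)}\frac{t^2}{t^2+\sigma^2}\,dP(\sigma).
\]
The weight in the first integral is a probability measure which gives mass $1/2$ to $[1,\infty)$. Hence $\tilde P\ge P/2$. On the other hand, Jensen's inequality, \eqref{W} and the bound $\phi(\ve\tau)\le\max(1,\tau)\phi(\ve)$ give
\[
\int_\ve^\infty\frac{\tilde P(t)^k}{t^2}\,dt\le\int_0^\infty\frac{\phi(\ve\tau)}{\ve}\,\frac{2\tau\,d\tau}{(1+\tau^2)^2}\le C\,\frac{\phi(\ve)}\ve .
\]
So the integral on the left is comparable to $\phi(\ve)/\ve$.

Let $q(t)=\sqrt t+\tilde P(t)$. The functions $f(t)=\sqrt t$ and $f(t)=t^2/(t^2+\sigma^2)$ are increasing and satisfy $t|f''|\le3f'$. By the second formula for $\tilde P$,
\[
q'\ge\frac1{2\sqrt t},\qquad t|q''|\le3q' .
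\]
Let $H$ be the inverse of $q$ on $(q(0^+),\infty)$, extended by zero to $[0,q(0^+)]$. At the point $q(t)$ we have
\[
0<H'=\frac1{q'}\le2\sqrt t,\qquad |H''|=\frac{|q''|}{(q')^3}\le12 .
\]
Hence $H$ is $C^{1,1}$ with $H'(0)=0$, and $g(x')=H(|x'|)$ is a $C^{1,1}$ function on the ball $|x'|\le q(1)$. For $t\le1$ the set $\{g<t\}$ is a ball of radius $q(t)$. The rate $\omega_g$ of a pair with profile $g$ therefore satisfies, as $\ve\to0$,
\[
\frac1{\ve\,\omega_g(\ve)}\asymp1+\int_\ve^1\frac{t^{k/2}+\tilde P(t)^k}{t^2}\,dt\asymp\frac1{\ve\,\omega_n(\ve)}+\frac1{\ve\,\omega(\ve)} .
\]
Since $\omega=O(\omega_n)$, we conclude that $\omega_g\asymp\omega$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Some new rates}

Take a pair with profile $g$ and translate $D_2^0$ upward by $\ve$. Theorem \ref{two} applies with $\Lambda=1$, and we assume $\mathcal B(\varphi)\ne0$.

In $\mathbb{R}^3$, the profile $g=x^2y^2+x^6+y^6$ gives a single point of contact. Here $V(t)\asymp t^{1/2}|\log t|$, so
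\[
\sup_{\tO}|\nabla u|\asymp\frac1{\sqrt\ve\,|\log\ve|}.
\]
This is not one of the rates \eqref{SWrate}, so no covering by boxes puts this gap in the form \eqref{SWgap}.

In any dimension, the profile $g=e^{-1/|x'|^2}$ has $V(t)\asymp|\log t|^{-(n-1)/2}$. The field blows up, but only at the rate $|\log\ve|^{(n-1)/2}$.

In the plane, let $K\subset[0,1]$ be the middle thirds Cantor set. Put $g=0$ on $K$ and $g=(x-a)^2(b-x)^2/(b-a)^2$ on each bounded complementary interval $(a,b)$, and let $g=\dist(x,K)^2$ outside $[0,1]$. Then $g$ is $C^{1,1}$ and comparable to $\dist(x,K)^2$. With $\delta=\log2/\log3$ we have $V(t)\asymp t^{(1-\delta)/2}$, and the rate is $\ve^{-(1-\delta)/2}$.

For any touching pair, $1/\omega(\ve)$ tends to the area of the contact set as $\ve\to0$. So under $(*)$, the field stays bounded for all $\varphi$ if and only if the contact set has positive area. Boundedness for convex conductors with a flat region of contact was proved in \cite{JLX}; see also \cite{DX}.

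\subsection{Two balls}

Let $D_1,D_2\subset\Omega\subset\mathbb{R}^3$ be balls of radii $a_1,a_2$, obtained by moving two tangent balls a distance $\ve$ apart along their line of centers. Then
\[
I_{12}=\frac{2\pi a_1}{a_1+a_2+\ve}\Bigl(2a_1+a_2\log\frac{2a_1+\ve}{\ve}\Bigr).
\]
Changing $I_{12}$ by $O(\ve I_{12})$ only affects the bounded term in \eqref{twob}. Hence, for a constant $\mu'$,
\[
\sup_{\tO}|\nabla u|=\frac{a_1+a_2}{2\pi a_1a_2}\cdot\frac{|\mathcal B(\varphi)|}{\ve\,(|\log\ve|+\mu')}+O(1).
\]
The main term has the form found in \cite{LLY}, and the remainder is now bounded.

\subsection{Two balls in a pipe}

Let $D_1,D_2\subset\mathbb{R}^3$ be the unit balls centered at $(0,0,\pm(1+\ve/2))$, inside a large domain $\Omega$. On their own they produce a field of order $(\ve|\log\ve|)^{-1}$. Add a third conductor $D_3$, a thick pipe with rounded ends whose inner wall is the cylinder $x^2+y^2=(1+\ve)^2$, $|z|\le3$. Each ball nearly touches the pipe along a circle, so
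\[
I_{12}\asymp|\log\ve|,\qquad I_{13}\asymp I_{23}\asymp\ve^{-1/2}.
\]
The chain of least resistance from $D_1$ to $D_2$ now runs through the pipe, and all three $R_{ij}$ are comparable to $\sqrt\ve$. By Theorem \ref{main},
\[
\sup_{\tO}|\nabla u|\le\frac{C}{\sqrt\ve}.
\]
The balls can be reached through the open ends of the pipe, so $(*)$ holds, and this bound is optimal by Theorem \ref{optimal}. Thus the pipe lowers the order of the field between the balls, although it does not change the shape of that gap.

\end{document}
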